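\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Normal elements and automorphism groups]
{Noncentral normal elements and \\automorphism groups of quantized algebras}
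\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Ceken, Palmieri, Wang
and Zhang on automorphisms of tensor products of quantum Weyl
algebras. One argument covers all parameters and all characteristics,
without discriminants or reduction mod $p$. We also treat PI skew
polynomial rings and the discriminant criterion.
\end{abstract}

\maketitle

\section*{Introduction}

Quantization tends to destroy automorphisms. The polynomial ring in
two variables and the first Weyl algebra have infinite-dimensional
automorphism groups, while for generic $q$ the automorphism groups of
the quantum plane and of the quantum Weyl algebra are tori
\cite{AlC, AlD}. Results of this kind are often proved by listing the
height one primes or the normal elements, which every automorphism
must permute. At a root of unity the center is large, and both lists
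are much longer. Ceken, Palmieri, Wang and Zhang \cite{CPWZ1, CPWZ2}
introduced the discriminant as a substitute. Their principal
computation in \cite{CPWZ2} concerns the following algebras.

For $q\in k^\times\setminus\{1\}$, write
$A_q=k\langle x,y\rangle/(yx-qxy-1)$. Put
$B=A_{q_1}\otimes\cdots\otimes A_{q_m}$, and let $x_i,y_i$ be the
generators of the $i$th factor. An automorphism of an algebra $A$ with
given generators is \emph{affine} if it preserves the span of $1$ and
the generators. An automorphism of $A[t]$ is \emph{triangular} if it
restricts to an automorphism of $A$ and sends $t$ to $ct+r$, with
$c\in k^\times$ and $r$ in the center $C(A)$.

\begin{maintheorem}[{\cite[Theorem 2]{CPWZ2}}]
\label{thmA}
Let $k$ be any field and let $q_1,\dots,q_m\in k^\times\setminus\{1\}$.
\begin{enumerate}
\item All automorphisms of $B$ are affine, and $\Aut(B)$ is an
algebraic group of the form $S\ltimes(k^\times)^m$ with $S$ finite.
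\item All automorphisms of $B[t]$ are triangular.
\item When $\ch k=0$, the algebra $B$ has no nonzero locally nilpotent
derivation.
\end{enumerate}
\end{maintheorem}

The purpose of this paper is to prove Theorem \ref{thmA} directly from
the relations. The original proof starts with the discriminant of the
quantum plane at a root of unity. It lifts this to the leading term of
the discriminant of $A_q$, passes to tensor products, and applies the
discriminant criterion. Arbitrary parameters are then reached by
specializing to finite fields, and a separate calculation finds the
affine automorphisms. At roots of unity, Chan, Young and Zhang
\cite{CYZ} later found the exact discriminant, and Levitt and Yakimov
\cite{LY} extended the method to multiparameter algebras. When no
$q_i$ is a root of unity, Tang \cite{Ta} found $\Aut(B)$ by the method
of Rigal \cite{Ri} and Goodearl--Hartwig \cite{GH}. There one uses the
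simplicity of a localization to show that the height one primes are
generated by the commutators $z_i=y_ix_i-x_iy_i$. At roots of unity
that localization is not simple. For a single factor and arbitrary
$q$, see \cite{SAV}, and also \cite{Ga, BN} for the isomorphism
problem.

Our proof rests on one observation, Lemma \ref{lem2.2}:
\begin{quote}
\emph{a normal element that fails to commute with $x_i$ or $y_i$ is
divisible by $z_i$.}
\end{quote}
Such an element conjugates $x_i$ and $y_i$ to linear polynomials in
themselves, for reasons of degree, whereas $x_i$ and $y_i$ are central
modulo $z_i$. It follows at once that automorphisms permute the $z_i$
up to scalars. We never need to know the center, the prime ideals, or
whether $q_i$ is a root of unity.

The use of normal elements to find automorphisms is classical
\cite{AlC, RS}. In particular, Launois and Lopes
\cite[Proposition 2.3]{LL} argue from divisibility of noncentral
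normal elements, after describing all normal elements of their
algebra. The step from the $z_i$ to the generators is the degree
argument of \cite{Ri} and \cite[Lemmas 2.1 and 2.2]{Ta}, and the
passage to derivations is that of \cite[Lemma 3.3]{CPWZ1}. We include
proofs of both. Our contribution is the direct proof of divisibility
for all parameters at once.

Theorem \ref{thmA} thus no longer depends on the discriminant
criterion. The criterion has other uses, and we record a short proof
of it, which condenses the argument of \cite{CPWZ1, CPWZ2}.
Definitions are recalled in Section \ref{sec3}.

\begin{maintheorem}[{cf.\ \cite[Theorem 1]{CPWZ2}}]
\label{thmB}
Let $A$ be a filtered algebra over a commutative domain $k$, with
$\gr A$ a connected graded domain and $A$ finite over $C(A)$. Assume
that some discriminant $d_v(A/C(A))$ is dominating.
\begin{enumerate}
\item All automorphisms of $A$ are affine, and all automorphisms of
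$A[t]$ are triangular.
\item If $k$ is a field of characteristic $0$, then $A$ has no nonzero
locally nilpotent derivation, and $\Aut(A)$ is an algebraic group.
\item If in addition $k$ is algebraically closed, then $\Aut(A)$ has a
normal subgroup $(k^\times)^r$ of finite index.
\end{enumerate}
\end{maintheorem}

In \cite[Theorem 1]{CPWZ2}, part (3) is asserted over every field of
characteristic $0$, with a semidirect product decomposition. Example
\ref{ex3.2} shows that this is false over $\R$. We do not address
whether the extension in (3) always splits when $k$ is algebraically
closed.

Noncentral normal elements also control the skew polynomial ring
$k_{p_{ij}}[x_1,\dots,x_n]$, with relations $x_jx_i=p_{ij}x_ix_j$.
Here $p_{ij}\in k^\times$, $p_{ii}=1$ and $p_{ji}=p_{ij}^{-1}$.

\begin{maintheorem}[{\cite[Theorem 3]{CPWZ2}}]
\label{thmC}
Let $A=k_{p_{ij}}[x_1,\dots,x_n]$, where $k$ is a commutative domain,
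$n\geq2$, and all $p_{ij}$ are roots of unity. These conditions are
equivalent:
\begin{enumerate}
\item $d_w(A/C(A))$ is dominating for $w=\rk(A/C(A))$;
\item all automorphisms of $A$ are affine;
\item all automorphisms of $A[t]$ are triangular;
\item there are integers $\alpha_i\geq2$ with
$C(A)\subset k\langle x_1^{\alpha_1},\dots,x_n^{\alpha_n}\rangle$.
\end{enumerate}
When $\Z\subset k$, one may add:
\begin{enumerate}
\item[(5)] $A$ has no nonzero locally nilpotent derivation.
\end{enumerate}
\end{maintheorem}

The hypothesis $n\geq 2$ is needed, since $k[x]$ satisfies (2) but not
(4).

Section \ref{sec1} contains two elementary lemmas, and Section
\ref{sec2} proves Theorem \ref{thmA}. These two sections are
independent of the rest. Theorems \ref{thmB} and \ref{thmC} are proved
in Sections \ref{sec3} and \ref{sec4}.

\section{Partial degrees and polynomial extensions}
\label{sec1}

The base ring $k$ is a commutative domain unless we say otherwise, and
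all maps are $k$-linear. An element $a$ of a ring $R$ is \emph{normal}
if $aR=Ra$.

Suppose that $R$ has generators $s_1,\dots,s_N$ such that the monomials
$s^u=s_1^{u_1}\cdots s_N^{u_N}$, $u\in\N^N$, form a $k$-basis, and
\begin{equation}
\label{P}\tag{P}
s^us^v=c_{u,v}\,s^{u+v}
+(\text{terms with componentwise smaller exponents})
\end{equation}
with $c_{u,v}\in k^\times$. Skew polynomial rings satisfy \eqref{P}.
So does the Ore extension $A_q$: it has basis $\{x^ay^b\}$, and by
induction $y^bx^a-q^{ab}x^ay^b$ is a linear combination of the
monomials $x^{a-j}y^{b-j}$ with $j\geq1$. Condition \eqref{P} passes
to tensor products, so it holds for $B$ and $B[t]$. For a generator
$s$ and $0\neq a\in R$, the \emph{partial degree} $\deg_s a$ is the
largest exponent of $s$ among the monomials of $a$.

\begin{lemma}
\label{lem1.1}
Assume \eqref{P}, and let $s$ be one of the generators.
\begin{enumerate}
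\item $R$ is a domain, and $\deg_s(ab)=\deg_sa+\deg_sb$ for nonzero
$a,b$. In particular, $ab=1$ implies $a,b\in k^\times$.
\item If $a\neq0$ is normal, then $as=(\lambda s+\mu)a$ for some
$\lambda,\mu\in k$.
\item If $z\neq0$ is normal, $R/(z)$ is a domain and $z=ab$, then $a$
or $b$ lies in $k^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Order the monomials lexicographically, comparing the exponent of
$s$ first. By \eqref{P}, leading exponents add under multiplication.

(2) Write $as=ba$. By (1), $b$ has the same partial degrees as $s$.

(3) Either $a\in zR$ or $b\in Rz$. Cancel $z$ and apply (1).
\end{proof}

\begin{lemma}
\label{lem1.2}
Let $A$ be a domain with $A^\times=k^\times$, and assume that
$h(A)\subset A$ for all $h\in\Aut(A[t])$. Then all automorphisms of
$A[t]$ are triangular. If $\Q\subset k$, then $A$ has no nonzero
locally nilpotent derivation.
\end{lemma}

\begin{proof}
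The hypothesis, applied to $h$ and $h^{-1}$, gives $h(A)=A$. Hence
$t=\sum_{j=0}^e a_jh(t)^j$ with $a_j\in A$ and $a_e\neq0$. Comparing
degrees in $t$, we find $e=1$ and $h(t)=ct+r$ with $c,r\in A$ and
$a_1c=1$. So $c\in k^\times$, and $r$ is central because $h(t)$ is.

A locally nilpotent derivation $\partial$ gives the automorphism
$\exp(t\partial)$ of $A[t]$, which fixes $t$ and sends $a\in A$ to
$a+\partial(a)t+\cdots$. This lies in $A$, so $\partial(a)=0$.
\end{proof}

\section{Tensor products of quantum Weyl algebras}
\label{sec2}

In this section $k$ is a field and $R=B[t]$. Set
\[
z_i=y_ix_i-x_iy_i=1+(q_i-1)x_iy_i .
\]

\begin{lemma}
\label{lem2.1}
The element $z_i$ is normal and not central. The ring $R/(z_i)$ is a
domain in which $x_i$ and $y_i$ are central and transcendental over
$k$.
\end{lemma}

\begin{proof}
The defining relation gives $z_ix_i=q_ix_iz_i$ and
$y_iz_i=q_iz_iy_i$, and $z_i$ commutes with the other generators.
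Setting $z_i=0$ turns that relation into
$x_iy_i=y_ix_i=(1-q_i)^{-1}$. Thus $R/(z_i)=B'[t][x_i^{\pm1}]$, where
the domain $B'$ is the tensor product of the other factors.
\end{proof}

\begin{lemma}
\label{lem2.2}
Every noncentral normal element $a\in R$ lies in $z_iR$ for some $i$.
\end{lemma}

\begin{proof}
Choose $i$ and $s\in\{x_i,y_i\}$ with $as\neq sa$. By Lemma
\ref{lem1.1}(2), $as=(\lambda s+\mu)a$, and $(\lambda,\mu)\neq(1,0)$.
Since $s$ is central in $R/(z_i)$, in that domain we have
\[
\bigl((\lambda-1)s+\mu\bigr)\,a=0 .
\]
The first factor is nonzero by Lemma \ref{lem2.1}, so $a=0$ in
$R/(z_i)$.
\end{proof}

\begin{proposition}
\label{pro2.3}
Let $h\in\Aut(R)$. For each $j$ there are an index $i$ and a scalar
$\alpha\in k^\times$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $q_j=q_i$, \ $h(x_j)=\alpha x_i$ \ and \
$h(y_j)=\alpha^{-1}y_i$;
\item[(b)] $q_j=q_i^{-1}$, \ $h(x_j)=\alpha y_i$ \ and \
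$h(y_j)=-q_j^{-1}\alpha^{-1}x_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Like $z_j$, the element $h(z_j)$ is normal and noncentral, and the
quotient by it is a domain. Lemma \ref{lem2.2} gives $h(z_j)=z_ic$ for
some $i$, and Lemma \ref{lem1.1}(3) gives $c\in k^\times$. Therefore
\[
h(x_j)\,h(y_j)=\gamma\,x_iy_i+\delta
\qquad(\gamma\in k^\times,\ \delta\in k).
\]
The right side has partial degree $1$ in $x_i$ and in $y_i$, and $0$
in all other generators. Neither factor on the left is a scalar. By
Lemma \ref{lem1.1}(1), the factors are $\xi x_i+\xi'$ and
$\eta y_i+\eta'$ in some order, with $\xi,\eta\in k^\times$ and
$\xi',\eta'\in k$. In either order, their product has linear part
$\xi\eta'x_i+\xi'\eta y_i$. So $\xi'=\eta'=0$.

Thus $(h(x_j),h(y_j))$ is $(\alpha x_i,\beta y_i)$ or
$(\alpha y_i,\beta x_i)$ for some $\alpha,\beta\in k^\times$. In these
two cases the relation $y_jx_j-q_jx_jy_j=1$ becomes, respectively,
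\[
\alpha\beta\bigl((q_i-q_j)x_iy_i+1\bigr)=1
\qquad\text{and}\qquad
\alpha\beta\bigl((1-q_iq_j)x_iy_i-q_j\bigr)=1 .
\]
These equations are equivalent to the conditions in (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{pro2.3} shows that $h(B)\subset B$ for all
$h\in\Aut(B[t])$. Parts (2) and (3) follow from Lemma \ref{lem1.2}.

An automorphism $g$ of $B$ extends to $B[t]$ by fixing $t$, so it is
given by (a) and (b). In particular it is affine, and the map
$j\mapsto i$ is a permutation because $g$ is injective. The formulas
in (b) give an isomorphism $A_{q^{-1}}\cong A_q$ that preserves
$kx\oplus ky$. We may therefore assume that $q_iq_j=1$ only when
$q_i=q_j=-1$. Then $-q_j^{-1}=1$ in case (b), and $g$ is uniquely the
product of an automorphism that permutes the $2m$ generators and an
automorphism
\[
x_j\mapsto\alpha_jx_j,\qquad y_j\mapsto\alpha_j^{-1}y_j
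\qquad(\alpha_j\in k^\times).
\]
Those of the first kind form a finite group $S$. Those of the second
kind form a closed torus $(k^\times)^m$ in
$GL(\bigoplus_j kx_j\oplus ky_j)$, normalized by $S$. This proves (1).
\end{proof}

\begin{remark}
\label{rem2.4}
Theorem 5.7 of \cite{CPWZ2} allows $k$ to be a commutative domain.
Automorphisms and locally nilpotent derivations extend over the
fraction field of $k$, so Proposition \ref{pro2.3} remains true; the
scalar $\alpha$ is a unit because $h(x_j)$ and $h(y_j)$ both have
coefficients in $k$. Hence so do the decomposition
$\Aut(B)=S\ltimes(k^\times)^m$ and parts (2) and (3) of Theorem
\ref{thmA}. One reads off that $S=1$ if $q_i\neq\pm1$ and
$q_i\neq q_j^{\pm1}$ for all $i\neq j$, and that $S=S_m$ if
$q_1=\dots=q_m\neq\pm1$.
\end{remark}

\section{The discriminant criterion}
\label{sec3}

Let $A$ be generated by $Y=\bigoplus_{i=1}^nkx_i$, where $Y\cap k=0$,
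and filter it by $F_jA=(k+Y)^j$. Assume that $\gr A$ is a connected
graded domain. Then degrees add under multiplication and
$A^\times=k^\times$. Assume also that $A$ is finite over $C=C(A)$. Let
$\tr a$ be the trace of left multiplication by $a$ on
$A\otimes_C\operatorname{Frac}C$. As in \cite{CPWZ2}, discriminants
are considered when $\tr$ takes its values in $C$.

\begin{definition}[{\cite[Definitions 1.2 and 1.6]{CPWZ2}}]
\label{def3.1}
Let $M$ be the ideal of $A$ generated by all the determinants
$\det(\tr(a_ib_j))_{v\times v}$ with $a_i,b_j\in A$.
\begin{enumerate}
\item A normal element $d$ is the \emph{discriminant} $d_v(A/C)$ if
$M\subset Ad$, and $d\in Ae$ whenever $e$ is normal and $M\subset Ae$.
\item An element $0\neq f\in A$ is \emph{dominating} if it passes the
following test. Let $T$ be an $\N$-filtered PI algebra with $\gr T$ a
connected graded domain, and let $y_1,\dots,y_n\in T$ be linearly
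independent modulo $F_0T$. Then $f$ has a lift to the free algebra
such that either $f(y_1,\dots,y_n)=0$, or
$\deg f(y_1,\dots,y_n)\geq\deg f$ with strict inequality if some
$\deg y_i>1$.
\end{enumerate}
\end{definition}

A term $cx_1^{b_1}\cdots x_n^{b_n}$ with $0\neq c\in k$ and all
$b_i\geq1$ is dominating, since its value in $T$ has degree
$\sum b_i\deg y_i$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $d=d_v(A/C)$. As $d\neq0$, we have $M\neq0$.

(1) Let $h\in\Aut(A[t])$. The trace of $A[t]$ over its center $C[t]$
is the $k[t]$-linear extension of $\tr$. By multilinearity, the
determinants for $A[t]$ generate the ideal $M[t]$. The trace does not
depend on a basis, so it commutes with $h$. Hence
\[
0\neq M\subset M[t]=h(M[t])\subset A[t]\,h(d).
\]
Degrees in $t$ show that $h(d)\in A$. Setting $t=0$, we see that
$h(d)$ is normal in $A$ and that $M\subset Ah(d)$. So $d\in Ah(d)$,
and $\deg h(d)\leq\deg d$.

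Now test $d$ in $T=A[t]$, filtered with $\deg t=2$, at $y_i=h(x_i)$.
Every lift of $d$ takes the value $h(d)\neq0$ there, so
$\deg h(x_i)\leq1$ for all $i$. That is, $h(x_i)\in k+Y$. Both claims
follow, the second by Lemma \ref{lem1.2}.

(2) The first claim is again Lemma \ref{lem1.2}. Consider the
$g\in GL(F_1A)$ such that $g(1)=1$ and the $g(x_i)$ satisfy the
relations of $A$. These conditions are Zariski closed. Each such $g$
defines an endomorphism that maps every finite-dimensional space
$F_jA$ onto itself, hence an automorphism. By (1), all automorphisms
arise in this way.

(3) If $g\in\Aut(A)$ is unipotent on $F_1A$, then it is unipotent on
each $F_jA$, a quotient of $(F_1A)^{\otimes j}$. So $\log g$ is a
locally nilpotent derivation, and $g=1$. By the Jordan decomposition,
all elements of $\Aut(A)$ are semisimple. Over an algebraically closed
field, a connected linear algebraic group consisting of semisimple
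elements is a torus \cite[\S11.5]{Bo}. Apply this to the identity
component.
\end{proof}

\begin{example}
\label{ex3.2}
Part (3) fails for $k=\R$. Let $\HH$ be the quaternion algebra, $u$ a
central variable, and $A=\R\oplus u\HH[u]$. This is a connected graded
domain, generated in degree $1$ by
\[
x_1=u,\quad x_2=u\mathbf{i},\quad x_3=u\mathbf{j},\quad
x_4=u\mathbf{ij}.
\]
It is free over its center $\R[u]$ with basis $1,x_2,x_3,x_4$. In this
basis the trace form is diagonal, with entries $4,-4u^2,-4u^2,-4u^2$.
Thus
\[
d_4(A/C(A))=-256\,u^6=256\,x_1^3x_2x_3x_4
\]
is dominating. But conjugation by $\HH^\times$ embeds $SO(3)$ in
$\Aut(A)$, and $SO(3)$ has no abelian subgroup of finite index.
\end{example}

\section{Skew polynomial rings}
\label{sec4}

Let $A$ be as in Theorem \ref{thmC}. Let $e_1,\dots,e_n$ be the
standard basis of $\Z^n$, and let $L$ be the kernel of the homomorphism
\[
\chi:\Z^n\to(k^\times)^n,\qquad \chi_i(v)=\prod_jp_{ij}^{v_j}.
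\]
We have $x^vx_i=\chi_i(v)x_ix^v$, so $C(A)$ is spanned by the $x^v$
with $v\in L\cap\N^n$. These vectors generate $L$, because
$\ell\Z^n\subset L$ for some $\ell\geq1$. Let $\alpha_i\Z$, with
$\alpha_i\geq1$, be the image of $L$ under the $i$th projection.
Condition (4) of Theorem \ref{thmC} says exactly that all
$\alpha_i\geq2$. In that case,
\begin{equation}
\label{D}\tag{D}
\text{$x_i$ divides $x^v$ for every $v\in(e_i+L)\cap\N^n$,}
\end{equation}
since $v_i\equiv1\pmod{\alpha_i}$.

\begin{proposition}
\label{pro4.1}
If all $\alpha_i\geq2$, then each $h\in\Aut(A[t])$ sends each $x_s$
into $k^\times x_i$ for some $i$.
\end{proposition}

\begin{proof}
As $e_s\notin L$, the normal element $a=h(x_s)$ is not central. By
Lemma \ref{lem1.1}(2), $ax_i=(\lambda_ix_i+\mu_i)a$ for all $i$. The
lowest power of $x_i$ that occurs in $a$ occurs in neither $ax_i$ nor
$x_ia$, so $\mu_i=0$. Hence all monomials $x^vt^j$ of $a$ have
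$\chi(v)=(\lambda_1,\dots,\lambda_n)$. Their exponents $v$ thus lie in
a single coset $\Gamma$ of $L$, and $\Gamma\neq L$.

In particular, $a$ lies in the ideal $\fm=(x_1,\dots,x_n)$ of $A[t]$.
This holds for all $s$ and also for $h^{-1}$, so $h(\fm)=\fm$ and
$a\notin\fm^2$. Therefore $e_i\in\Gamma$ for some $i$. By \eqref{D},
$x_i$ divides $a$, and Lemma \ref{lem1.1}(3) gives
$a\in k^\times x_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(4) $\Rightarrow$ (2), (3), (5). Use Proposition \ref{pro4.1} and
Lemma \ref{lem1.2}. For (5), first pass to the fraction field of $k$,
which does not change $L$.

Each of (2), (3), (5) implies (4). We use the elementary automorphisms
of \cite{CPWZ2}. If $\alpha_s=1$, there is $v\in e_s+L$ with $v_s=0$
and $v_j\geq2$ for all $j\neq s$. Then $\chi(v)=\chi(e_s)$. Fixing the
other generators, we obtain a non-affine automorphism
$x_s\mapsto x_s+x^v$ of $A$ and a non-triangular automorphism
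$x_s\mapsto x_s+tx^v$ of $A[t]$. The derivation that sends $x_s$ to
$x^v$ and kills the other generators lowers $\deg_{x_s}$, so it is
locally nilpotent.

(1) $\Rightarrow$ (2). This is Theorem \ref{thmB}(1).

(4) $\Rightarrow$ (1). The algebra $A$ is graded by $\Z^n/L$, with
identity component $C(A)$. Each component has rank one over $C(A)$:
if $x^u,x^v$ lie in one component and $x^{u'}$ in the opposite one,
then $x^u(x^{u'}x^v)=(x^ux^{u'})x^v$ is a linear relation. So
$w=|\Z^n/L|$. This number is nonzero in $k$, because $\Z^n/L$ embeds
in $(k^\times)^n$, which has no element of order $\ch k$. The grading
shows that $\tr(x^v)$ is $wx^v$ for $v\in L$ and is $0$ otherwise.

By multilinearity, it suffices to consider
$\det(\tr(a_ib_j))_{w\times w}$ for monomials $a_i,b_j$. This vanishes
unless each of the two families meets every component exactly once. In
that case it equals $w^w\prod_ia_i\prod_jb_j$ up to a unit, and so is
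divisible by every $x_s$, by \eqref{D}. Any divisor of a nonzero
scalar multiple of a monomial has the same form, as one sees from the
lexicographically highest and lowest terms. Hence
$d_w(A/C(A))=w^wx^b$, where $b$ is the componentwise minimum of the
exponents of the nonzero determinants. All $b_s\geq1$, so this element
is dominating.
\end{proof}

\end{document}
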